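\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\pst}{[\![t]\!]}
\newcommand{\sExt}{\mathscr E\!\mathit{xt}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defnot}[thm]{Definitions and Notation}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
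\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Kov\'acs's depth estimate away from irrational centers is proved without vanishing
theorems or duality. The proof exponentiates a cohomology class to a formal family of
divisors, and extends this family over a resolution by taking a greatest common
divisor. It applies to all reduced pairs, normal or not, and to all points, closed
or not.
\end{abstract}

\title{Irrational centers and depth, without vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
Over the complex numbers a rational singularity is Cohen-Macaulay. Part of this
conclusion survives for arbitrary singularities: the depth can drop to $2$, at a point
of codimension at least $3$ on a normal variety, only if that point is associated to a
higher direct image of the structure sheaf of a resolution. Kov\'acs \cite{Kov11}
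called the closures of such associated points \emph{irrational centers}, defined them
for pairs, and proved the corresponding depth estimate as his main theorem.

The aim of this note is to give an elementary proof of that theorem and its corollary.
The terminology is recalled in \S\ref{sec:pairs}.

\begin{thm}[= Theorem~\ref{thm:main}, cf.\ {\cite[5.3]{Kov11}}]\label{thm:intro}
Let $(X,D)$ be a reduced pair and $\phi:(\wt X,\wt D)\to(X,D)$ a log resolution. If
$x\in X$ is not an associated point of $R^1\phi_*\sO_{\wt X}(-\wt D)$, then
$$
\depth_x\phi_*\sO_{\wt X}(-\wt D)\geq\min(3,\codim_Xx).
$$
\end{thm}

\begin{thm}[= Corollary~\ref{cor:main}, cf.\ {\cite[1.2]{Kov11}}]
Let $(X,D)$ be a reduced normal pair. If the closure of $x\in X$ is not an absolute
irrational center, then $\depth_x\sO_X(-D)\geq\min(3,\codim_Xx)$.
\end{thm}

For $D=0$ and closed points of a normal variety this goes back to Alexeev
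\cite[3.1]{Ale08}; see also \cite[4.1]{AH12}. The shortest earlier proof that I know
is the local form of his argument, found in Fujino \cite[\S4.3]{Fuj09} and Koll\'ar
\cite[5--7]{Kol11}. It uses Grauert-Riemenschneider or Kawamata-Viehweg vanishing,
converts this by duality into the vanishing of cohomology with supports in the fiber
over $x$, and concludes by a Leray spectral sequence. That argument too involves only
the first higher direct image. Kov\'acs also uses vanishing and duality, with
truncations in the derived category in place of the spectral sequence.

These proofs are short once vanishing and duality are granted, but those two theorems
carry all the weight. The simplification offered here is to remove both. They are
replaced by the three computations with power series in \S\ref{sec:exp}, which rest on
the determinant trick, unique factorization in regular local rings, and Gauss's lemma.
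No Hodge theory, analysis, or reduction modulo $p$ lies behind any step, and
characteristic zero is used only to write down the series $e^t$.

The idea is easily described. One has to extend a class in $H^1(\sO)$ across the fiber
over $x$. Represent it by local rational functions $u_i$ with regular differences. The
series $e^{tu_i}$ then have invertible ratios, so they define a formal line bundle. Its
sections give divisors, and on a regular scheme divisors extend. The logarithmic
derivative at $t=0$ of the extended divisor is the extension of the original class.

The principle behind this is not new. Mumford \cite{Mum67} used the reducedness of the
Picard scheme in characteristic zero to prove a vanishing theorem for $H^1$. Danilov
\cite{Dan70,Dan72} related divisor classes of $R\pst$ to the depth of $R$ and to
resolutions, and Raynaud and Boutot obtained depth bounds for factorial rings from
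local Picard groups; see \cite{Lip75,Bou78}. Proposition~\ref{prop:extend} should be
regarded as an explicit form of this circle of ideas, with no Picard scheme, and
Lemma~\ref{lem:exp} as an elementary instance of Grothendieck's algebraization
technique \cite[IX]{SGA2}. The statements of Propositions~\ref{prop:extend} and
\ref{prop:unique} are known consequences of vanishing and duality. What I contribute
is their direct proof and the resulting proof of Theorem~\ref{thm:intro}.

The results of \cite{Kov11} on rational pairs and on non-klt centers are separate
statements and are not treated here.

\begin{defnot}\label{not:general}
Varieties are irreducible, reduced, and of finite type over $\mathbb C$. Points need
not be closed; $\dim x$ and $\codim_Xx$ refer to the closure of $x$. Cohomology with
supports in a closed set $F$ is written $H^i_F$. A finitely generated module $M$ over
a noetherian local ring $(A,\frm)$ has depth at least $d$ if and only if
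$H^i_\frm(M)=0$ for $i<d$. Apart from this and the long exact sequences of local
cohomology, I use only the coherence of proper direct images and textbook commutative
algebra \cite{Mat86}.

For a field $K$ and $s\in K\pst$, the constant term of $s$ is $s(0)$ and its
derivative with respect to $t$ is $s'$.
\end{defnot}

\section{Pairs and principal parts}\label{sec:pairs}

\subsection{Basic definitions}

The conventions are those of \cite{Kov11}. A \emph{reduced pair} $(X,D)$ is a variety
$X$, possibly non-normal, with a reduced divisor $D$ that has no component in
$\Sing X$. A \emph{log resolution} $\phi:(\wt X,\wt D)\to(X,D)$ is a proper birational
morphism from a smooth variety with the following properties: it is an isomorphism over
the generic points of $D$, the divisor $\wt D$ is the strict transform of $D$, the
exceptional set $\exc(\phi)$ is a divisor, and $\wt D+\exc(\phi)$ has simple normal
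crossings. The pair is \emph{normal} if the natural map
$\sO_X(-D)\to\phi_*\sO_{\wt X}(-\wt D)$ is an isomorphism for some such $\phi$.

The \emph{relative irrational centers} with respect to $\phi$ are the closures of the
associated points of the sheaves $R^i\phi_*\sO_{\wt X}(-\wt D)$, $i>0$. Those that
occur for every $\phi$ are the \emph{absolute irrational centers}.

\subsection{The local setting}

\begin{notation}\label{not:local}
Let $\wt X\to X$ be a proper birational morphism of varieties with $\wt X$ smooth, let
$K$ be their function field, and let $x\in X$. Write $(A,\frm)$ for the local ring
$\sO_{X,x}$ and put
$$
c=\dim A,\qquad Y=\wt X\times_X\Spec A,\qquad R=H^0(Y,\sO_Y).
$$
Then $R$ is the normalization of $A$. It is finite over $A$, and all its maximal ideals
have height $c$. Let $U\subset\Spec R$ be the complement of the closed points and
$\psi:Y\to\Spec R$ the natural map. Let $F\subset Y$ be the fiber over $x$ and
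$V=Y\setminus F=\psi^{-1}U$. Since $\psi_*\sO_Y=\sO_{\Spec R}$ and $R$ is normal,
\begin{equation}\label{eq:hartogs}
H^0(V,\sO_V)=H^0(U,\sO_U)=R\qquad\text{if $c\geq2$.}
\end{equation}
\end{notation}

The next lemma is a special case of Grothendieck's finiteness theorem
\cite[VIII.2.3]{SGA2}. A proof is included to show that it needs no duality.

\begin{lem}\label{lem:finite}
If $c\geq3$, then $H^1(U,\sO_U)=H^2_\frm(R)$ has finite length.
\end{lem}

\begin{proof}
Take a Noether normalization of an affine neighborhood of $x$, and let $(P,\frp)$ be
its local ring at the image of $x$. This ring is regular of dimension $c$. Its integral
closure $B$ in $K$ is a finitely generated reflexive $P$-module. Applying
$\operatorname{Hom}_P(-,P)$ to a presentation of $\operatorname{Hom}_P(B,P)$ therefore
gives an exact sequence
$$
0\to B\to P^{\oplus a}\to P^{\oplus b}\to Q\to0.
$$
As $H^i_\frp(P)=0$ for $i\leq2$, the module $H^2_\frp(B)\simeq H^0_\frp(Q)$ has finite
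length. It splits according to the maximal ideals of $B$, and those lying over $x$
contribute $H^2_\frm(R)$.
\end{proof}

\subsection{Principal parts}\label{ssec:pp}

Let $W$ be an integral noetherian scheme with function field $K$, and let $\sK$ be the
constant sheaf $K$. A \emph{principal part} on $W$ is a global section $u$ of
$\sK/\sO_W$. I write $u_w\in K$ for a representative of its germ at $w$, which is well
defined modulo $\sO_{W,w}$.

Since $\sK$ is flasque, every class in $H^1(W,\sO_W)$ comes from a principal part,
compatibly with pull-back by birational morphisms. For a closed subset $F\subsetneq W$
we have $H^0_F(W,\sK)=H^1_F(W,\sK)=0$, so $H^1_F(W,\sO_W)$ is the group of principal
parts that vanish outside $F$.

\section{Exponentials}\label{sec:exp}

\subsection{Formal sections}

Assume that $W$ is moreover a separated $\mathbb Q$-scheme. For a principal part $u$ on
$W$ define
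$$
N(u)=\{\,s\in K\pst \;:\; e^{tu_w}s\in\sO_{W,w}\pst\ \text{ for all $w\in W$}\,\}.
$$
This does not depend on the representatives $u_w$, because $e^{tf}$ is a unit of
$\sO_{W,w}\pst$ for $f\in\sO_{W,w}$.

\begin{lem}\label{lem:exp}
Assume that $R=H^0(W,\sO_W)$ is noetherian and that $H^1(W,\sO_W)$ is a finitely
generated $R$-module killed by $a\in R$. Then for every principal part $u$ there are
$s\in N(u)$ and $n\geq1$ with $s(0)=a^n$.
\end{lem}

\begin{proof}
Cover $W$ by finitely many affine open sets $W_i$ on which $u$ is represented by
$u_i\in K$. Let $C$ be the \v Cech complex of $R\pst$-modules with terms
$$
C^p=\prod_{i_0<\dots<i_p}e^{-tu_{i_0}}\,\sO(W_{i_0}\cap\dots\cap W_{i_p})\pst .
$$
These terms are $t$-adically complete and have no $t$-torsion. Moreover $H^0(C)=N(u)$,
and $C/tC$ is the \v Cech complex of $\sO_W$. With $H=H^1(C)$ we get an exact sequence
of $R\pst$-modules
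$$
N(u)\xrightarrow{\ s\mapsto s(0)\ }R\xrightarrow{\ \delta\ }H\xrightarrow{\ t\ }H
\longrightarrow H^1(W,\sO_W).
$$
Hence $aH\subseteq tH$, and $H/tH$ is generated over $R$ by finitely many cocycles
$z_1,\dots,z_n$, where we may take $n\geq1$. Every cocycle can thus be written as
$\sum r_jz_j+db+tz$ with $r_j\in R$, $b\in C^0$, and $z$ another cocycle. Repeating
this for $z$ and summing the resulting series shows that the $z_j$ generate $H$ over
$R\pst$.

So in $H$ we have $az_j=t\sum_k m_{jk}z_k$ with $m_{jk}\in R\pst$, and the determinant
$\Delta=\det\big(aI-t(m_{jk})\big)$ kills $H$. Its constant term is $a^n$. Therefore
$\delta(a^n)=\Delta\cdot\delta(1)=0$.
\end{proof}

\subsection{Extending principal parts}

We return to Notation~\ref{not:local}.

\begin{prop}\label{prop:extend}
If $c\geq3$, then the pull-back to $V$ of any principal part $u$ on $U$ extends to $Y$.
In particular, the image of $H^1(U,\sO_U)$ in $H^1(V,\sO_V)$ is contained in the image
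of $H^1(Y,\sO_Y)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite} a power of $\frm$ kills $H^1(U,\sO_U)$. Apply
Lemma~\ref{lem:exp} on $U$ to nonzero generators of this power. We obtain
$$
s\in N(u)\qquad\text{and}\qquad s_1,\dots,s_r\in N(-u),
$$
all with nonzero constant terms, such that the $s_j(0)$ have no common zero on $U$. The
products $h_j=ss_j=(e^{tu_w}s)(e^{-tu_w}s_j)$ have coefficients regular at every
$w\in U$. Thus $h_j\in R\pst$ by \eqref{eq:hartogs}.

The $h_j$ are therefore functions on the noetherian scheme
$Y'=Y\times_{\Spec R}\Spec R\pst$, which contains $Y$ as the subscheme $t=0$. For
$y\in Y$ the $t$-adic completion of $\sO_{Y',y}$ is the regular local ring
$\sO_{Y,y}\pst$. Hence $\sO_{Y',y}$ is regular, in particular factorial, and
$\sO_{Y',y}\subseteq\sO_{Y,y}\pst$ is faithfully flat. Choose
$$
g_y=\gcd(h_1,\dots,h_r)\quad\text{in }\sO_{Y',y}.
$$
Note that $g_y(0)\neq0$, since $h_1(0)\neq0$. On a small neighborhood of $y$ in $Y'$
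the functions $h_j/g_y$ are regular and their common zeros have codimension at least
$2$. So $g_y$ is also a greatest common divisor at all points of $Y$ near $y$.

For $f\in K\pst^\times$ put $\lambda(f)=f'(0)/f(0)$. The map $\lambda$ turns products
into sums, sends $e^{tb}$ to $b$ for $b\in K$, and sends units of $\sO_{Y,y}\pst$ into
$\sO_{Y,y}$. As greatest common divisors are unique up to units, the elements
$$
v_y=\lambda(g_y)-\lambda(s),\qquad y\in Y,
$$
define a principal part $v$ on $Y$.

It remains to compare $v$ with $u$ at a point $y\in V$. Let $w=\psi(y)$ and choose $j$
such that $s_j(0)$ is a unit at $w$. Then $e^{-tu_w}s_j$ is a unit of $\sO_{Y,y}\pst$,
and so
$$
h_k/h_j=(e^{-tu_w}s_k)/(e^{-tu_w}s_j)\in\sO_{Y,y}\pst\qquad\text{for all $k$.}
$$
By faithful flatness $h_j$ divides every $h_k$ already in $\sO_{Y',y}$. Thus $g_y$ is a
unit times $h_j$, and
\[
v_y\equiv\lambda(h_j)-\lambda(s)=\lambda(s_j)\equiv u_w\pmod{\sO_{Y,y}}.\qedhere
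\]
\end{proof}

The same lemma shows that extensions are unique, already when $c\geq2$. This will be
applied to the components of the boundary.

\begin{prop}\label{prop:unique}
If $c\geq2$, then a principal part $u$ on $Y$ that vanishes on $V$ is zero.
Equivalently, $H^1_F(Y,\sO_Y)=0$.
\end{prop}

\begin{proof}
Since $\psi$ is proper and birational, $H^1(Y,\sO_Y)$ is a finitely generated torsion
$R$-module. So Lemma~\ref{lem:exp} on $Y$ gives a nonzero $s\in N(u)$. The coefficients
of $s$ are regular on $V$, hence $s\in R\pst$ by \eqref{eq:hartogs}.

Let $y\in Y$ have codimension $1$, so that $\sO_{Y,y}$ is a discrete valuation ring.
Both $s$ and $q=e^{tu_y}s$ lie in $\sO_{Y,y}\pst$, and differentiation gives
$$
u_y\,qs=q's-qs'.
$$
This identity persists if $q$ and $s$ are each divided by a power of a uniformizer. We
may thus assume that both have nonzero image in the domain $\kappa(y)\pst$, where
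$\kappa(y)$ is the residue field. Then some coefficient of $qs$ is a unit, and the
identity shows that $u_y\in\sO_{Y,y}$. So $u$ has no poles in codimension $1$, and
$u=0$ because $Y$ is normal.
\end{proof}

\begin{rem}
Let $X$ be the affine cone over a smooth projective variety $T$ of dimension at least
$2$ with ample line bundle $\mathscr A$. Let $x$ be the vertex and $\wt X$ the
resolution with exceptional divisor $T$. Then $U=V$, and
$H^1(Y,\sO_Y)\to H^1(V,\sO_V)$ is the inclusion
$$
\bigoplus_{m\geq0}H^1(T,\mathscr A^m)\subseteq
\bigoplus_{m\in\mathbb Z}H^1(T,\mathscr A^m).
$$
So Proposition~\ref{prop:extend} reproves Kodaira's theorem
$H^1(T,\mathscr A^{-1})=0$.
\end{rem}

\section{Depth estimates}

Let $(X,D)$ be a reduced pair, $\phi:(\wt X,\wt D)\to(X,D)$ a log resolution, and
$x\in X$. Keep Notation~\ref{not:local}, let $D_Y$ be the pull-back of $\wt D$ to $Y$,
and put $\sL=\sO_Y(-D_Y)$.

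\subsection{The boundary}

\begin{lem}\label{lem:boundary}
If $c\geq3$, then $H^2_F(Y,\sL)\to H^2_F(Y,\sO_Y)$ is injective.
\end{lem}

\begin{proof}
It suffices to show that $H^1_F(Y,\sO_{D_Y})=0$. Each component $Z$ of $D_Y$ comes from
a smooth variety that is proper and birational over a component of $D$, in which $x$
has codimension $c-1\geq2$. Hence $H^1_F(Y,\sO_Z)=0$ by Proposition~\ref{prop:unique}.

Now add the components one at a time. If $E$ is a union of components other than $Z$,
there is an exact sequence
$$
0\to\sO_{E\cup Z}\to\sO_E\oplus\sO_Z\to\sO_{E\cap Z}\to0.
$$
Because $\wt D+\exc(\phi)$ has simple normal crossings, $E\cap Z$ is reduced and its
generic points lie outside $\exc(\phi)$. Their images in $X$ therefore have codimension
$2<c$, so none of these points is in $F$. Thus $H^0_F(Y,\sO_{E\cap Z})=0$, and
$H^1_F(Y,\sO_{E\cup Z})$ injects into $H^1_F(Y,\sO_E)\oplus H^1_F(Y,\sO_Z)$. This is
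zero by induction.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Assume that $x$ is not an associated point of $R^1\phi_*\sO_{\wt X}(-\wt D)$. This
holds in particular if the closure of $x$ is not a relative irrational center with
respect to $\phi$. Then
\begin{equation}\label{eq:depth}
\depth_x\phi_*\sO_{\wt X}(-\wt D)\geq\min(3,\codim_Xx).
\end{equation}
Equivalently, if $\omega_X^\bullet$ is the normalized dualizing complex, then
\begin{equation}\label{eq:ext}
\sExt^{-i}_X\big(\phi_*\sO_{\wt X}(-\wt D),\omega_X^\bullet\big)_x=0
\qquad\text{for $i<\min(3,\codim_Xx)+\dim x$.}
\end{equation}
\end{thm}

\begin{proof}
The stalk of $\phi_*\sO_{\wt X}(-\wt D)$ at $x$ is $M=H^0(Y,\sL)$. It is the ideal of
those elements of $R$ that vanish at the generic points of the components of $D$
through $x$. We must show that $H^i_\frm(M)=0$ for $i<\min(3,c)$.

If $c\geq1$, then $H^0_\frm(M)=0$ because $M$ is torsion-free. If $c\geq2$, then
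\eqref{eq:hartogs} gives $H^0(V,\sL)=M$, since $V$ contains the generic points of
$D_Y$. Hence $H^1_\frm(M)=0$.

Now let $c\geq3$ and take
$$
\xi\in H^2_\frm(M)=H^1(U,\psi_*\sL)\subseteq H^1(V,\sL).
$$
The inclusion holds because the first \v Cech cohomology of any open cover, here the
preimage of an affine cover of $U$, injects into $H^1$. Consider the commutative
diagram with exact rows
$$
\begin{CD}
H^1(Y,\sL) @>>> H^1(V,\sL) @>>> H^2_F(Y,\sL)\\
@VVV @VVV @VVV\\
H^1(Y,\sO_Y) @>>> H^1(V,\sO_V) @>>> H^2_F(Y,\sO_Y).
\end{CD}
$$
The image of $\xi$ in $H^1(V,\sO_V)$ comes from $H^1(U,\sO_U)$, so it maps to zero in
$H^2_F(Y,\sO_Y)$ by Proposition~\ref{prop:extend}. The right vertical arrow is
injective by Lemma~\ref{lem:boundary}. Therefore $\xi$ extends to a class
$\eta\in H^1(Y,\sL)$.

For $f\in\frm$ the class $\xi$ vanishes on the affine open set $\Spec R_f\subseteq U$.
Hence $\eta$ maps to zero in $H^1(\psi^{-1}\Spec R_f,\sL)=H^1(Y,\sL)_f$. So a power of
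$\frm$ kills $\eta$. By assumption $\frm$ is not an associated prime of $H^1(Y,\sL)$,
and therefore $\eta=0$ and $\xi=0$. This proves \eqref{eq:depth}.

Formula \eqref{eq:ext} is the same statement in the language of dualizing complexes.
Indeed, for a coherent sheaf $\sF$ the stalk $\sExt^{-i}_X(\sF,\omega_X^\bullet)_x$
vanishes if and only if $H^{i-\dim x}_\frm(\sF_x)$ does \cite[V.6.2]{Har66}. Local
duality is needed only for this translation.
\end{proof}

\begin{cor}\label{cor:main}
Let $(X,D)$ be a reduced normal pair. If the closure of $x\in X$ is not an absolute
irrational center, then
$$
\depth_x\sO_X(-D)\geq\min(3,\codim_Xx).
$$
\end{cor}

\begin{proof}
The description of $M$ in the previous proof shows that the subsheaf
$\phi_*\sO_{\wt X}(-\wt D)$ of the sheaf of rational functions is independent of
$\phi$. As the pair is normal, it equals $\sO_X(-D)$ for every log resolution. Apply
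Theorem~\ref{thm:main} to one for which the closure of $x$ is not a relative irrational
center.
\end{proof}

\end{document}
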